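\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\s}{\sigma}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfl}{\mathsf l}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfy}{\mathsf y}
\newcommand{\sfz}{\mathsf z}
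\newcommand{\Gr}{\operatorname{\mathsf{Gr}}}
\newcommand{\QGr}{\operatorname{\mathsf{QGr}}}
\newcommand{\Qcoh}{\operatorname{\mathsf{Qcoh}}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Elliptic algebras and twisted homogeneous coordinate rings]
{Generators and relations for the twisted homogeneous coordinate rings
attached to Feigin and Odesskii's elliptic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chirvasitu, Kanda, and Smith proved that when the characteristic variety of the
elliptic algebra $Q_{n,k}(E,\tau)$ is $E^g$ or $S^gE$, the algebra maps onto a
twisted homogeneous coordinate ring of that variety, and that this ring has
relations of degree at most three. We give a short proof that treats the two
cases together. It replaces the theory of semistable bundles by one inequality
for a tridiagonal Hermitian form and the vanishing of $H^1$ for ample invertible
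sheaves on powers of $E$. We also obtain the associated closed immersion of
non-commutative schemes without assuming that $Q_{n,k}(E,\tau)$ is noetherian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Feigin and Odesskii \cite{OF89} attached a quadratic algebra $Q_{n,k}(E,\tau)$
to coprime integers $n>k\ge1$, a complex elliptic curve $E$, and a point
$\tau\in E$. Chirvasitu, Kanda, and Smith \cite{CKS3} compared it with a twisted
homogeneous coordinate ring on its characteristic variety $X_{n/k}$. This paper
gives a short proof of their main theorem.

\subsection{The main result}
Expand
\[
\tfrac nk\;=\;[n_1,\dots,n_g]\;:=\;n_1-1/[n_2,\dots,n_g]
\qquad\text{with all } n_i\ge2.
\]
We single out two cases:
\begin{itemize}
\item[(A)] every $n_i$ is $\ge3$;
\item[(B)] $g\ge 2$, one of $n_1,n_g$ is $\ge3$, and all the other $n_i$ equal $2$.
\end{itemize}
Write $Q=Q_{n,k}(E,\tau)$ and $B=B(X_{n/k},\s',\cL'_{n/k})$. The notation is
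recalled in \S\ref{sec.prelim}.

\begin{theorem}[{\cite[Thm.~1.1]{CKS3}}]\label{thm.main}\leavevmode
\begin{enumerate}
\item There are homomorphisms of graded algebras, bijective in degree one,
\[
Q\;\xrightarrow{\ \Psi\ }\;B\;\xrightarrow{\ \sim\ }\;
B(E^g,\s,\cL_{n/k})^{\Sigma_{n/k}}\;\subseteq\;B(E^g,\s,\cL_{n/k}).
\]
\item There are equivalences $\QGr(B)\simeq\Qcoh(X_{n/k})$ and
$\QGr(B(E^g,\s,\cL_{n/k}))\simeq\Qcoh(E^g)$.
\end{enumerate}
In cases {\rm(A)} and {\rm(B)} the following also hold.
\begin{enumerate}\setcounter{enumi}{2}
\item $X_{n/k}\cong E^g$ in case {\rm(A)}, and $X_{n/k}\cong S^gE$ in case {\rm(B)}.
\item $B$ is generated in degree one; equivalently, $\Psi$ is surjective.
\item The relations for $B$ are generated in degrees $\le3$.
\item $X_{n/k}$ is a closed subvariety of $\operatorname{Proj}_{nc}(Q)$. That is,
there is a fully faithful functor $i_*:\QGr(B)\to\QGr(Q)$ that has a left adjoint
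$i^*$ and a right adjoint $i^!$, and whose essential image is closed under
subquotients.\footnote{The directions of the functors are those of
\cite[\S1.3.1]{CKS3}.}
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are proved in \S\ref{ssec.maps}, part (3) in
\S\ref{ssec.special}, parts (4) and (5) in Theorem~\ref{thm.B}, and part (6) in
\S\ref{sec.closed}.
\end{proof}

\subsection{The method}
The substance of the theorem lies in (4) and (5). Put $V=H^0(E^g,\cL_{n/k})$.
Then $V^{\otimes d}$ is the space of sections of an invertible sheaf on
$(E^g)^d$, and the multiplication $V^{\otimes d}\to B_d$ is restriction to the
diagonal. We approach the diagonal by setting equal, one pair at a time,
corresponding coordinates in adjacent copies of $E^g$. Each step passes to an
abelian subvariety of codimension one.

Our sheaf stays ample when one of these divisors is subtracted, so each
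restriction is onto. It also stays ample when two are subtracted, provided they
involve disjoint pairs of copies of $E^g$. The first and last pairs are disjoint
once $d\ge4$, and this is why no new relations occur beyond degree three. In case
(A) the process ends at the diagonal. In case (B) it ends at a fiber power over
$E$, and what is left is the passage from tensors to symmetric tensors, which
adds only quadratic relations.

\subsection{Review of earlier work}
The proof of (4) and (5) in \cite[\S\S4--9]{CKS3} pushes sheaves forward to $E$
and studies multiplication maps for semistable bundles there, a subject also
treated by Butler \cite{But94}. It needs four separate arguments, one for
generators and one for relations in each of the two cases.

For $\s=\mathrm{id}$, case (A) can also be extracted from later work on the
basepoint-freeness threshold of Jiang and Pareschi \cite{JP20}. Ito's estimate
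along a flag of abelian subvarieties \cite[Lem.~4.3]{Ito20a}, used on products of
elliptic curves in \cite{Ito20b}, shows that the threshold of $\cL_{n/k}$ is less
than $\frac12$. Projective normality and generation by quadrics and cubics then
follow from \cite{JP20}, \cite{Cau20}, and \cite[Prop.~2.5]{Ito20a}. That route
rests on generic vanishing for $\mathbb Q$-twisted sheaves and applies only to
abelian varieties. Ito's flags are the closest precedent for ours.

The idea of reading generators and relations off from diagonals in a Cartesian
power is well established; see Green \cite{Gre84}, Inamdar and Mehta \cite{IM94},
and, for abelian varieties, Lazarsfeld, Pareschi, and Popa \cite{LPP11}. What we
add is the observation that on a power of $E$ the vanishing this idea requires
reduces to the positivity of explicit Hermitian forms.

Part (6) is deduced in \cite{CKS3} from Smith's theorem \cite[Thm.~1.2]{Smi16},
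which assumes that the algebra is noetherian. For general $k$, \cite{CKS3} lists
this property of $Q$ only as an expectation, and we do not know a proof of it. We
therefore show that $\ker\Psi$ is finitely generated as a right ideal, which is
enough. If $Q$ is known to be noetherian, as it is for $k=1$, then
\S\ref{sec.closed} can be replaced by that citation.

\subsection{The organization of this paper}
Section~\ref{sec.prelim} recalls the definitions and the facts about $X_{n/k}$
that \cite{CKS3} also takes as its starting point, and derives (1)--(3) from
them, much as is done there. Section~\ref{sec.restrict} contains a lemma on
restricting sections. Section~\ref{sec.rel} proves (4) and (5), and
\S\ref{sec.closed} proves (6). No result proved in \cite{CKS3} is used.

\section{The algebras $Q_{n,k}(E,\tau)$ and $B(X,\s,\cL)$}\label{sec.prelim}

\subsection{Twisted homogeneous coordinate rings}
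Let $\s$ be an automorphism of a projective variety $X$, and let $\cL$ be an
invertible sheaf on $X$. Put
$\cL_d=\cL\otimes\s^*\cL\otimes\dots\otimes(\s^{d-1})^*\cL$. The algebra
$B(X,\s,\cL)$ is $\bigoplus_{d\ge0}H^0(X,\cL_d)$, with
$b\cdot b'=b\otimes(\s^d)^*b'$ for $b$ of degree $d$.

For a graded algebra $A$, let $\Gr(A)$ be the category of graded left
$A$-modules. A module is {\sf torsion} if it is a sum of finite-dimensional
submodules, and $\QGr(A)$ is the quotient of $\Gr(A)$ by the torsion modules. The
sheaf $\cL$ is {\sf $\s$-ample} if, for each coherent $\cF$, the higher
cohomology of $\cF\otimes\cL_d$ vanishes for $d\gg0$. In that case
$\QGr(B(X,\s,\cL))\simeq\Qcoh(X)$ by \cite[Thms.~1.3 and 1.4]{AV90}.

\subsection{Notation and results from \cite{CKS1} and \cite{CKS2}}\label{ssec.known}
Write $E=\CC/\Lambda$, and let $\tau$ also denote a lift of $\tau$ to $\CC$. Then
$Q=TV/(R)$, where $V$ has basis $\{x_\alpha\mid\alpha\in\ZZ_n\}$. For
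$\tau\notin\frac1n\Lambda$, the space $R\subseteq V\otimes V$ is spanned by
\[
r_{\alpha\beta}\;=\;\sum_{j\in\ZZ_n}
\frac{\theta_{\beta-\alpha+j(k-1)}(0)}{\theta_{\beta-\alpha-j}(-\tau)\,\theta_{kj}(\tau)}
\;x_{\beta-j}\otimes x_{\alpha+j}\qquad(\alpha,\beta\in\ZZ_n),
\]
the $\theta_\alpha$ being the theta functions of \cite[Prop.~2.6]{CKS1}. For
$\tau\in\frac1n\Lambda$, the algebra $Q$ is a twist of a polynomial ring by an
automorphism, so $R=(1\otimes\phi)(\bigwedge^2V)$ for some
$\phi\in\mathrm{GL}(V)$ \cite[\S\S4--5]{CKS1}.

Give $E^g$ coordinates $z_1,\dots,z_g$ and set $z_0=z_{g+1}=0$. The sheaf
$\cL=\cL_{n/k}$ is that of the divisor
\begin{equation}\label{eq.D}
D_{n/k}\;=\;\sum_{j=0}^g\{z_j=z_{j+1}\}\;+\;\sum_{i=1}^g(n_i-2)\{z_i=0\}.
\end{equation}
Let $s_i$ be the automorphism of $E^g$ that replaces $z_i$ by
$z_{i-1}-z_i+z_{i+1}$. The $s_i$ with $n_i=2$ generate a finite group
$\Sigma=\Sigma_{n/k}$. Let $k_i$ and $l_i$ be the numerators of
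$[n_{i+1},\dots,n_g]$ and $[n_{i-1},\dots,n_1]$, with $k_g=l_1=1$. The
automorphism $\s$ of $E^g$ adds $(k_i+l_i-n)\tau$ to each $z_i$. We use the
following facts.

\begin{itemize}
\item[(F1)] The sheaf $\cL$ is generated by its global sections, and
$h^0(\cL)=n$. The image $X=X_{n/k}$ of the resulting morphism $E^g\to\PP^{n-1}$
is the quotient $E^g/\Sigma$. The translation $\s$ commutes with $\Sigma$.
\cite[\S3, Prop.~2.10, Cor.~4.19]{CKS2}
\item[(F2)] There is an identification $V=H^0(E^g,\cL)$, taking each $x_\alpha$
to a theta function $w_\alpha$ on $\CC^g$, under which the elements of $R$ vanish
on the graph of $\s$. \cite[\S5.3, Cor.~5.9]{CKS2}
\end{itemize}
Let $f:E^g\to X$ be the quotient map, $\s'$ the automorphism of $X$ induced by
$\s$, and $\cL'=\cL'_{n/k}=\cO_X(1)$. Thus $f^*\cL'=\cL$ and $B=B(X,\s',\cL')$.

\subsection{The homomorphisms and the equivalences}\label{ssec.maps}

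\begin{proof}[Proof of Theorem~\ref{thm.main}(1)]
We have $\cL_d=f^*\cL'_d$. So $\Sigma$ acts on each $\cL_d$, and since it
commutes with $\s$ it acts on $B(E^g,\s,\cL)$ by algebra automorphisms. The
projection formula and the equality $(f_*\cO_{E^g})^\Sigma=\cO_X$ show that $f^*$
maps $B$ isomorphically onto the invariants. The composition
$V\to H^0(X,\cL')\hookrightarrow H^0(E^g,\cL)$ is the identity, so $B_1=V$. The
homomorphism $TV\to B$ kills $R$ by (F2), and hence induces $\Psi$.
\end{proof}

\begin{lemma}\label{lem.fujita}
Let $\cF$ be a coherent sheaf on $X$. There is an integer $d_0$ such that
$\cF\otimes\cN$ has no higher cohomology whenever $\cN$ is a tensor product of at
least $d_0$ sheaves of the form $(\s'^j)^*\cL'$, $j\in\ZZ$. The same holds for
$(E^g,\s,\cL)$.
\end{lemma}

\begin{proof}
By Fujita's vanishing theorem \cite[Thm.~1.4.35]{Laz04}, there is a $d_0$ such
that $\cF\otimes\cL'^{\otimes d_0}\otimes\cM$ has no higher cohomology for every
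nef invertible sheaf $\cM$. Translates of $\cL$ are numerically equivalent to
$\cL$, and $f$ is finite and surjective. Hence $\cN\otimes\cL'^{\otimes-d_0}$ is
nef. The same argument applies to the ample sheaf $\cL=f^*\cL'$.
\end{proof}

In particular $\cL'$ is $\s'^{\pm1}$-ample and $\cL$ is $\s^{\pm1}$-ample, which
gives Theorem~\ref{thm.main}(2).

\subsection{The two special cases}\label{ssec.special}
In case (A) the group $\Sigma$ is trivial, so $X=E^g$.

Here and in \S\ref{sec.rel}, we use nothing about $\s$ except that it is a
translation commuting with $\Sigma$. In case (B) we may therefore reverse the
order of the coordinates, if necessary, and assume that $n_1\ge3$. The functions
$\zeta_t=z_t-z_{t+1}$, $1\le t\le g$, are coordinates on $E^g$, and $s_i$
interchanges $\zeta_{i-1}$ and $\zeta_i$ for $2\le i\le g$. Hence $X=S^gE$. This
proves Theorem~\ref{thm.main}(3).

Still in case (B), the function $z_1=\sum_t\zeta_t$ descends to the sum map
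$p:S^gE\to E$. This is the projective bundle whose fibers are the complete linear
systems of degree $g$ on $E$ \cite[p.~451]{Ati57}. Now \eqref{eq.D} reads
$D_{n/k}=(n_1-1)\{z_1=0\}+\sum_t\{\zeta_t=0\}$. The first term is pulled back
from $E$. The second is $f^*H$, where $H\subseteq S^gE$ consists of the effective
divisors that contain $0$, and $H$ cuts a hyperplane on each fiber of $p$.
Therefore \emph{$\cL'$ has degree one on the fibers of $p$}.

\section{Restricting sections on powers of $E$}\label{sec.restrict}

We need two standard facts \cite[\S\S3, 16]{Mum08}. First, an ample invertible
sheaf on an abelian variety has $H^1=0$. Second, let $\xi_t:E^N\to E$ be given by
non-zero linear forms with integer coefficients. A divisor $\sum_tm_t\,\xi_t^*(c_t)$, with
$m_t\in\ZZ$ and $c_t\in E$, is ample if and only if {\sf its Hermitian form}
$\sum_tm_t|\xi_t|^2$ is positive definite on $\CC^N$.

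Let $\cD$ be a set of coordinate hyperplanes $\{\xi=0\}$ in $P=E^N$, and let
$\cN$ be an invertible sheaf on $P$. For $S\subseteq\cD$, let $P_S$ be the
intersection of the members of $S$; it is an abelian subvariety. Let
$Z(S)\subseteq H^0(P,\cN)$ be the space of sections that vanish on $P_S$.

\begin{lemma}\label{lem.restrict}
Suppose $\cN(-D)$ is ample for all $D\in\cD$, and let $S,S'\subseteq\cD$.
\begin{enumerate}
\item The restriction map $H^0(P,\cN)\to H^0(P_S,\cN)$ is onto.
\item If $\cN(-D-D')$ is ample for all $D\in S\setminus S'$ and
$D'\in S'\setminus S$, then $Z(S\cup S')=Z(S)+Z(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Impose the members of $S$ one at a time. For $D\notin U$, restriction from
$P_U$ to its divisor $P_U\cap D$ is onto because $H^1(P_U,\cN(-D))=0$.

(2) The inclusion $\supseteq$ is clear. For the other we induct on
$|S\setminus S'|+|S'\setminus S|$. There is nothing to prove if one of $S,S'$
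contains the other. Otherwise pick $D\in S\setminus S'$ and
$D'\in S'\setminus S$, and put $U=(S\cup S')\setminus\{D,D'\}$. On $P_U$ the two
divisors meet transversally, so there is an exact sequence
\[
0\to\cN(-D-D')\to\cN(-D)\oplus\cN(-D')\to\cN\otimes\cI_{D\cap D'}\to0,
\]
whose first term has $H^1=0$. So if $u\in Z(S\cup S')$, then $u|_{P_U}$ is the
sum of a section vanishing on $D$ and a section vanishing on $D'$. By (1), the
first of these extends to a section $u'$ on $P$. Then
\[
u'\in Z\big(S\cup(S'\setminus\{D'\})\big)
\qquad\text{and}\qquad
u-u'\in Z\big((S\setminus\{D\})\cup S'\big).
\]
By induction both spaces lie in $Z(S)+Z(S')$.
\end{proof}

\section{Generators and relations for $B(X_{n/k},\s',\cL'_{n/k})$}\label{sec.rel}

In this section we are in case (A) or (B), and $I=\{i\mid n_i\ge3\}$.

\subsection{The inequality}
By \eqref{eq.D}, the Hermitian form of $\cL$ and of each of its translates is
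\[
q(\sfz)\;=\;\sum_{i=1}^gn_i|z_i|^2\;-\;2\operatorname{Re}\sum_{j=1}^{g-1}z_j\overline{z_{j+1}}.
\]

\begin{lemma}\label{lem.ineq}
If $i\in I$ and $0\ne\sfz\in\CC^g$, then $q(\sfz)>(n_i-1)|z_i|^2\ge2|z_i|^2$.
\end{lemma}

\begin{proof}
Put $\lambda_j=[n_j,\dots,n_1]$ and $\mu_j=[n_j,\dots,n_g]$. These numbers are
$>1$, and in case (A) they are $>2$. Completing squares from both ends gives
\[
q(\sfz)=\sum_{j<i}\lambda_j\Big|z_j-\frac{z_{j+1}}{\lambda_j}\Big|^2
+\sum_{j>i}\mu_j\Big|z_j-\frac{z_{j-1}}{\mu_j}\Big|^2
+\Big(n_i-\frac1{\lambda_{i-1}}-\frac1{\mu_{i+1}}\Big)|z_i|^2,
\]
where $1/\lambda_0=1/\mu_{g+1}=0$. The $g$ linear forms being squared are
independent. Finally, $1/\lambda_{i-1}+1/\mu_{i+1}<1$: in case (A) each term is
$<\frac12$, and in case (B) one term is $0$ and the other is $<1$.
\end{proof}

\subsection{An auxiliary algebra}
Write points of $(E^g)^d$ as $(\sfz_1,\dots,\sfz_d)$, with
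$\sfz_j=(z_{j,1},\dots,z_{j,g})$. Put
\[
\cN_d\;=\;\cL\boxtimes\s^*\cL\boxtimes\dots\boxtimes(\s^{d-1})^*\cL .
\]
We identify $V^{\otimes d}$ with $H^0((E^g)^d,\cN_d)$ by sending
$v_1\otimes\dots\otimes v_d$ to the section
$v_1(\sfz_1)v_2(\s\sfz_2)\cdots v_d(\s^{d-1}\sfz_d)$. The multiplication map
$V^{\otimes d}\to B_d\subseteq H^0(E^g,\cL_d)$ is then restriction to the
diagonal. The divisors
\[
D_{j,i}\;=\;\{z_{j,i}=z_{j+1,i}\},\qquad 1\le j<d,\quad i\in I,
\]
are coordinate hyperplanes for the coordinates $z_{1,i}$ and $z_{j,i}-z_{j+1,i}$
($1\le i\le g$, $1\le j<d$). Let $Y_d$ be their intersection, and let
$\fa_d\subseteq V^{\otimes d}$ be the space of sections vanishing on $Y_d$.

The subvariety $Y_{d-1}$ is stable under the diagonal action of $\s$. So, by the
K\"unneth formula, the sections vanishing on $Y_{d-1}\times E^g$ and on
$E^g\times Y_{d-1}$ form the spaces $\fa_{d-1}\otimes V$ and $V\otimes\fa_{d-1}$,
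respectively. Both lie in $\fa_d$, so $\fa=\bigoplus_{d\ge2}\fa_d$ is an ideal of
$TV$. Put $C=TV/\fa$. Since $Y_d$ contains the diagonal, $TV\to B$ factors
through $C$.

\begin{proposition}\label{prop.C}
We have $C_d=H^0(Y_d,\cN_d)$ for all $d\ge1$, and $\fa$ is generated by $\fa_2$
and $\fa_3$.
\end{proposition}

\begin{proof}
The Hermitian form of $\cN_d$ is $q(\sfz_1)+\dots+q(\sfz_d)$. By
Lemma~\ref{lem.ineq}, the form of $D_{j,i}$ satisfies
\begin{equation}\label{eq.key}
|z_{j,i}-z_{j+1,i}|^2\;\le\;2|z_{j,i}|^2+2|z_{j+1,i}|^2\;<\;q(\sfz_j)+q(\sfz_{j+1})
\end{equation}
unless $\sfz_j=\sfz_{j+1}=0$. Hence $\cN_d(-D_{j,i})$ is ample, and the first
claim follows from Lemma~\ref{lem.restrict}(1).

Let $d\ge4$. Take $S=\{D_{j,i}\mid j\le d-2\}$ and $S'=\{D_{j,i}\mid j\ge2\}$.
Then $S\setminus S'$ consists of the $D_{1,i}$, and $S'\setminus S$ consists of
the $D_{d-1,i'}$. The pairs $\{1,2\}$ and $\{d-1,d\}$ are disjoint, so
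\eqref{eq.key} shows that $\cN_d(-D_{1,i}-D_{d-1,i'})$ is ample. By
Lemma~\ref{lem.restrict}(2),
\[
\fa_d\;=\;Z(S\cup S')\;=\;Z(S)+Z(S')\;=\;\fa_{d-1}\otimes V+V\otimes\fa_{d-1}.\qedhere
\]
\end{proof}

\subsection{From $C$ to $B$}

\begin{theorem}\label{thm.B}
The homomorphism $C\to B$ is bijective in case {\rm(A)}. In case {\rm(B)} it is
surjective, with kernel generated in degree two. In both cases, therefore, $B$ is
generated by $B_1$ and its relations are generated in degrees $\le3$.
\end{theorem}

\begin{proof}
In case (A), $Y_d$ is the diagonal, so $C_d=B_d$ by Proposition~\ref{prop.C}.

In case (B) we take $I=\{1\}$ as in \S\ref{ssec.special}. Then $Y_d$ is the
preimage of the fiber power $X_d=X\times_E\dots\times_EX\subseteq X^d$, and
$\cN_d$ is the pullback of
$\cN'_d=\cL'\boxtimes\s'^*\cL'\boxtimes\dots\boxtimes(\s'^{d-1})^*\cL'$. In
\[
V^{\otimes d}\;\longrightarrow\;H^0(X_d,\cN'_d)\;\longrightarrow\;H^0(Y_d,\cN_d),
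\]
the composition is onto by Proposition~\ref{prop.C}. The second map is injective
because $X_d$ is smooth and $Y_d\to X_d$ is surjective. So
$C_d=H^0(X_d,\cN'_d)$.

Since $\cL'$ has degree one on the fibers of $p$, we have $X=\PP(\cV)$ and
$\cL'=\cO_{\PP(\cV)}(1)$ for $\cV=p_*\cL'$. As $\s'$ permutes the fibers, we may
fix isomorphisms $(\s'^j)^*\cL'\cong\cL'\otimes p^*\cM_j$ with $\cM_j$ invertible
on $E$. Put $\cM=\cM_0\otimes\dots\otimes\cM_{d-1}$. Pushing forward to $E$
identifies $C_d\to B_d$ with the natural map
\[
H^0(E,\cV^{\otimes d}\otimes\cM)\;\longrightarrow\;H^0(E,S^d\cV\otimes\cM).
\]
The symmetric group acts on $\cV^{\otimes d}$ with coinvariants $S^d\cV$. In
characteristic zero, taking coinvariants commutes with $H^0$. Hence $C_d\to B_d$
is onto, and its kernel is spanned by the elements $c-t_jc$, where $t_j$ is the
transposition $(j,j+1)$ and $c=v_1\cdots v_d$ is a product of elements of $V$.

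In such a product, the factor $v_jv_{j+1}$ contributes a section of
$\cV^{\otimes2}\otimes\cM_{j-1}\otimes\cM_j$, and $(\s'^{j-1})^*$ identifies the
space of these sections with $C_2$. The transposition $t_j$ changes only this
factor, and does not change its restriction to the diagonal of $X_2$. Thus
\[
c-t_jc\;=\;v_1\cdots v_{j-1}\cdot b\cdot v_{j+2}\cdots v_d
\qquad\text{for some } b\in\ker(C_2\to B_2).
\]
So the kernel of $C\to B$ is generated in degree two. The last assertion follows
from Proposition~\ref{prop.C}.
\end{proof}

Since $Q$ is generated by $V=B_1$, this proves Theorem~\ref{thm.main}(4) and (5).

\begin{remark}
If moreover no $n_i$ equals $3$, then $B$ is quadratic. In that situation
Lemma~\ref{lem.ineq} gives $q(\sfz)>3|z_i|^2$ for $i\in I$ and $\sfz\ne0$.
Together with $|a-b|^2\le3|a|^2+\frac32|b|^2$, this shows that
$\cN_3(-D_{1,i}-D_{2,i'})$ is ample. So the proof of Proposition~\ref{prop.C}
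also works for $d=3$.
\end{remark}

\section{The closed immersion}\label{sec.closed}

We remain in case (A) or (B). Put $J=\ker\Psi$, so that $B=Q/J$.

\subsection{Odesskii's identity}
Suppose $\tau\notin\frac1n\Lambda$. Let $\theta$ be the theta function of order
one used in \cite{Ode02}; its zero set is $\Lambda$. Put $\sfk=(k_1,\dots,k_g)$
and $\sfl=(l_1,\dots,l_g)$. For $\sfy,\sfz\in\CC^g$, put $a_t=z_t-y_t$ for
$1\le t\le g$, put $a_0=a_{g+1}=-n\tau$, and let
\begin{align*}
\sfp_t&=(z_1,\dots,z_t,y_{t+1},\dots,y_g)+\sfk\tau,\\
\sfp'_t&=(y_1,\dots,y_t,z_{t+1},\dots,z_g)+\sfl\tau .
\end{align*}
The identity from which (F2) is derived (\cite[\S1.2]{Ode02};
\cite[Thm.~5.8]{CKS2}) says that, for a constant $\kappa\ne0$,
\begin{equation}\label{eq.ode}
\kappa\;r_{\alpha\beta}\big(\sfy,\,\sfz+\sfk\tau+\sfl\tau\big)\;=\;
\sum_{t=0}^g\frac{\theta(a_t-a_{t+1})}{\theta(a_t)\,\theta(-a_{t+1})}\;
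w_\alpha(\sfp_t)\,w_\beta(\sfp'_t).
\end{equation}
Extend $(w_\alpha,w_\beta)\mapsto r_{\alpha\beta}$ to a bilinear map
$V\times V\to R$, $(u,v)\mapsto r_{u,v}$. Then \eqref{eq.ode} holds for $r_{u,v}$,
with $u,v$ in place of $w_\alpha,w_\beta$.

\begin{lemma}\label{lem.rank}
For every $\tau$ and every $\sfy\in\CC^g$, the space
$\{r(\sfy,\,\cdot\,)\mid r\in R\}\subseteq V$ is the hyperplane of sections that
vanish at $\s(\sfy)$.
\end{lemma}

\begin{proof}
By (F2) it suffices to show that this space has dimension $\ge n-1$. For
$\tau\in\frac1n\Lambda$ this is clear, since $R=(1\otimes\phi)(\bigwedge^2V)$.
Suppose $\tau\notin\frac1n\Lambda$.

For $1\le s\le g$, let $W_s\subseteq\CC^g$ be the set of $\sfz$ with $a_t=-n\tau$
for all $t>s$. The point $\sfp'_s$ is constant on $W_s$. Choose $v\in V$
vanishing at none of these $g$ points. We claim that
$u\mapsto r_{u,v}(\sfy,\,\cdot\,)$ is injective on the hyperplane
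$\{u\in V\mid u(\sfy+\sfk\tau)=0\}$.

Take $u\ne0$ in this hyperplane, and let $s$ be minimal such that $u(\sfp_s)$ is
not identically zero as a function of $\sfz$. Then $1\le s\le g$, because
$\sfp_0=\sfy+\sfk\tau$ and $\sfp_g=\sfz+\sfk\tau$. Evaluate \eqref{eq.ode} at a
general point of $W_s$, where no denominator vanishes. The terms with $t<s$
vanish by the choice of $s$. Those with $t>s$ vanish because $\theta(0)=0$. The
term with $t=s$ is non-zero, since $\sfp_s$ depends only on the unconstrained
coordinates $z_1,\dots,z_s$. This proves the claim.
\end{proof}

\subsection{The kernel of $\Psi$ as a right ideal}

\begin{proposition}\label{prop.fg}
There is an integer $d_1$ such that $J_{d+1}=J_dV$ for all $d\ge d_1$.
\end{proposition}

\begin{proof}
Consider the complex of locally free sheaves on $X$
\[
\cO_X\otimes R\;\longrightarrow\;\cL'\otimes V\;\longrightarrow\;
\cL'\otimes\s'^*\cL'\;\longrightarrow\;0
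\]
whose maps on fibers are $r\mapsto r(x,\,\cdot\,)$ and $v\mapsto v(\s'x)$. It is
exact on every fiber by Lemma~\ref{lem.rank}, hence exact. Let $\cK$ be the
kernel of the first map. By Lemma~\ref{lem.fujita},
$H^1(X,\cK\otimes(\s'^{-e})^*\cL'_e)=0$ for $e\gg0$. Tensor the complex with
$(\s'^{-e})^*\cL'_e$, pull back by $\s'^e$, and take global sections. We find
that
\[
B_e\otimes R\;\longrightarrow\;B_{e+1}\otimes V\;\longrightarrow\;B_{e+2}
\]
is exact for $e\gg0$. Now $Q_{e+2}$ is the cokernel of
$Q_e\otimes R\to Q_{e+1}\otimes V$, so the cokernel of the first map above is
$Q_{e+2}/J_{e+1}V$. This injects into $B_{e+2}$, whence $J_{e+2}=J_{e+1}V$.
\end{proof}

\subsection{The functors}
The argument below follows Smith \cite[Thm.~3.2]{Smi04}, \cite{Smi16}, with
Proposition~\ref{prop.fg} in place of the noetherian hypothesis; compare also
\cite[Thm.~1.2]{Rog24}. For quotient categories see \cite[Ch.~III]{Gab62}.

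\begin{proof}[Proof of Theorem~\ref{thm.main}(6)]
Let $\pi:\Gr(Q)\to\QGr(Q)$ be the quotient functor and $\omega$ its right
adjoint. Regard $\Gr(B)$ as the full subcategory of $\Gr(Q)$ consisting of the
modules killed by $J$. It is closed under subquotients and direct sums, and the
two notions of torsion agree on it. Morphisms $\pi M\to\pi N$ are computed from
submodules of $M$ and quotients of $N$, and subobjects of $\pi N$ come from
submodules of $N$. So the inclusion induces a fully faithful functor
$i_*:\QGr(B)\to\QGr(Q)$ whose essential image is closed under subquotients. This
functor between Grothendieck categories is exact and preserves direct sums, so it
has a right adjoint $i^!$.

Let $N\in\Gr(B)$. We claim that $J$ kills $\omega\pi N$. This module is
torsion-free, and the cokernel of $N\to\omega\pi N$ is torsion. So if
$m\in\omega\pi N$, then $Q_{\ge e}\,m$ lies in the image of $N$ for some $e$, and
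therefore $JQ_{\ge e}\,m=0$. By Proposition~\ref{prop.fg},
\[
Q_{\ge e+d_1}J\;\subseteq\;J_{\ge e+d_1}\;\subseteq\;JQ_{\ge e}.
\]
Thus $Jm$ is torsion, hence zero, as claimed. For every $M\in\Gr(Q)$ we now have
\begin{align*}
\Hom(\pi M,\pi N)\;&=\;\Hom(M,\omega\pi N)\\
&=\;\Hom(M/JM,\omega\pi N)\;=\;\Hom(\pi(M/JM),\pi N).
\end{align*}
So $\pi M\to\pi(M/JM)$ is universal among maps from $\pi M$ to objects in the
image of $i_*$. Hence $i_*$ has a left adjoint $i^*$.
\end{proof}

\end{document}
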